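\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\def\SF{\textup{SF}}
\def\ex{\textup{ex}}
\def\lead{\textup{lead}}
\def\D{\mathcal{D}}
\def\E{\mathcal{E}}
\def\G{\mathcal{G}}
\def\I{\mathcal{I}}
\def\O{\mathcal{O}}
\def\P{\mathcal{P}}
\def\W{\mathcal{W}}
\def\Ex{\mathbb{E}}
\def\Pr{\mathbb{P}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\eps{\varepsilon}
\def\le{\leqslant}
\def\ge{\geqslant}

\title[The critical window for sum-free sets in groups of type I]{The critical window for maximum-size sum-free subsets in abelian groups of type I}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be an abelian group of order $N$, and let $q$ be the least prime factor of $N$ with $q\equiv2\pmod3$. We find the asymptotic probability that a largest sum-free subset of a random subset of $G$ lies inside a maximum-size sum-free subset of $G$. The formula holds throughout the critical window, and for all $q$ up to a constant times $(N/\log N)^{1/7}$. We show that this range is best possible up to the constant. Previously, Bushaw, Collares Neto, Morris and Smith had located the sharp threshold for $q=2$, and Balogh, Morris and Samotij had found its order of magnitude for each fixed $q$.
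\end{abstract}

\maketitle

\section{Introduction}

The transference theorems of Conlon and Gowers~\cite{CG} and Schacht~\cite{Sch}, and the container method~\cite{BMS2,ST}, explain when an extremal theorem remains approximately true in a sparse random set. It is harder to decide when it remains exactly true. For Tur\'an's theorem the order of the threshold was found by DeMarco and Kahn~\cite{DK}, and the constant by Hoshen and Samotij~\cite{HS} and Hoshen, Samotij and Zhukovskii~\cite{HSZ}. This paper treats the corresponding problem for sum-free sets, for which we obtain the limiting probability inside the critical window.

A subset of an abelian group is \emph{sum-free} if it contains no solution of $x+y=z$. We write $\SF(A)$ for the family of largest sum-free subsets of $A$. A finite abelian group $G$ has \emph{type I$(q)$} if $q$ is the least prime factor of $|G|$ that is congruent to $2$ modulo $3$. We then write $|G|=N=qn$. Groups of even order are those of type I$(2)$. Diananda and Yap~\cite{DY} proved that the members of $\SF(G)$ are the preimages of the middle third of $\Z_q$ under surjective homomorphisms; see also Green and Ruzsa~\cite{GR}.

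Let $A$ be a $p$-random subset of $G$, that is, one containing each element independently with probability $p$. There are two natural ways in which $A$ may inherit the theorem of Diananda and Yap:
\begin{itemize}
\item[$\P_0$:] \emph{some} member of $\SF(A)$ is contained in a member of $\SF(G)$;
\item[$\P_1$:] \emph{every} member of $\SF(A)$ is contained in a member of $\SF(G)$.
\end{itemize}
Define the \emph{excess} $\ex(A)$ to be the size of the members of $\SF(A)$ minus $\max_{\O\in\SF(G)}|A\cap\O|$, so that $\P_0$ holds exactly when $\ex(A)=0$.

Balogh, Morris and Samotij~\cite{BMS1} showed that for fixed $q$ the threshold for $\P_1$ has order $\sqrt{\log n/n}$, and that in $\Z_{2n}$ it is sharp and equal to $\sqrt{\log n/(3n)}$. They also showed that their conclusion fails in groups of prime order, so some restriction on $q$ is needed. Bushaw, Collares Neto, Morris and Smith~\cite{BCMS} then located the sharp threshold for $\P_0$ in every group of even order. These results leave open the constant for odd $q$, the behaviour within a factor $1+o(1)$ of the threshold, and the question of how fast $q$ may grow. Our answers are expressed through the following quantities.

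\begin{defn}
Let $\pi_0(t)=e^{-t}$ and $\pi_1(t)=(1+t)e^{-t}$. If $q=2$, let $2\rho$ be the number of solutions of $2x=0$ in $G$. For $j\in\{0,1\}$, set
\[
\lambda_j=\begin{cases}
2pn\,\pi_j\big(3p^2n/2\big)&\text{if $q$ is odd,}\\[1ex]
p\rho\,\pi_j\big(p^2(n-\rho/2)\big)+p(n-\rho)\,\pi_j\big(p^2(3n/2-\rho)\big)&\text{if $q=2$.}
\end{cases}
\]
\end{defn}

\begin{thm}\label{thm:main}
Let $G$ be an abelian group of type I$(q)$ and order $N=qn$, where
\begin{equation}\label{eq:q}
q^7\log N\le10^{-7}N .
\end{equation}
Let $(\log n)^2/n\le p\le1$, and let $A$ be a $p$-random subset of $G$. Then, uniformly as $N\to\infty$,
\[
\Pr(\P_0)=e^{-\lambda_0}+o(1)\qquad\text{and}\qquad\Pr(\P_1)=e^{-\lambda_1}+o(1).
\]
Moreover, if $\lambda_0=O(1)$, then $\Pr\big(\ex(A)=k\big)=e^{-\lambda_0}\lambda_0^k/k!+o(1)$ for each fixed $k\ge0$.
\end{thm}

We call the bound $\Pr(\P_j)\le e^{-\lambda_j}+o(1)$ the \emph{0-statement}, and the reverse bound the \emph{1-statement}.

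For odd $q$, both properties therefore have a sharp threshold at $\sqrt{\log n/(3n)}$, whatever the structure of $G$. Their critical windows are disjoint: for fixed $t\in\R$,
\begin{align*}
\Pr(\P_0)&\to\exp\big(-2e^{-t/2}/\sqrt3\big)&&\text{if }3p^2n=\log n+\log\log n+t,\\
\Pr(\P_1)&\to\exp\big(-e^{-t/2}/\sqrt3\big)&&\text{if }3p^2n=\log n+3\log\log n+t.
\end{align*}
For $q=2$, put $\alpha=\log(2\rho)/\log n$ and $\beta=2\rho/n$. Then $\lambda_0$ drops from $\infty$ to $0$ as $p^2n/\log n$ crosses $\max\{1/3,(\alpha-1/2)/(1-\beta/4)\}$, which recovers the main theorem of~\cite{BCMS}. We also obtain the behaviour at the threshold. In $\Z_2^d$, for instance, $\Pr(\P_0)\to\exp(-e^{-t/2})$ when $p^2n=\log n+\log\log n+t$.

The exponent $7$ and the logarithm in~\eqref{eq:q} are both correct.

\begin{thm}\label{thm:sharp}
There are a constant $C$ and arbitrarily large groups of type I with $q^7\log N\le CN$ for which, at $p=\sqrt{\log n/n}$, we have $\lambda_0\to0$ and yet $\Pr(\P_0)\to0$.
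\end{thm}

As in~\cite{BMS1,BCMS}, the obstructions are elements that can be added to $A\cap\O$, and we study them through Cayley graphs and Janson's inequality. The first difficulty is that the set $\O$ maximising $|A\cap\O|$ depends on $A$. We show that it wins by a wide margin, and that conditioning on its identity has a negligible effect on the number of obstructions. The idea of combining the rigidity of an optimiser with Harris's inequality is due to DeMarco and Kahn~\cite{DK}, and was developed for maximum cuts in~\cite{HS,HSZ}. Here it takes the place of both the concentration argument and the hypergeometric coupling of~\cite{BCMS}.

The second difficulty arises when $q\to\infty$. A direct use of containers determines a largest sum-free subset of $A$ only up to $o(pN)$ elements, whereas we need an error of $o(pN/q)$. We prove a stability theorem for sum-free sets of density near $1/3$, and then apply containers a second time, in a window whose width is chosen according to the number of misplaced elements.

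Section~\ref{sec:prelim} collects our tools, and Section~\ref{sec:edges} contains the edge counts. In Section~\ref{sec:leader} we study the set maximising $|A\cap\O|$. The 0-statement is proved in Section~\ref{sec:zero}, and the rest of Theorem~\ref{thm:main} in Section~\ref{sec:one}. The Appendix contains the proofs of the stability theorem and of Theorem~\ref{thm:sharp}.

\section{Preliminaries}\label{sec:prelim}

Until the proof of Theorem~\ref{thm:sharp}, we assume the hypotheses of Theorem~\ref{thm:main}. In particular $q\le N^{1/7}$, so $q\le n^{1/6}$. Passing to subsequences, we may assume that $q$ is constant or tends to infinity, that $\lambda_0$ and $\lambda_1$ have limits in $[0,\infty]$, and that $p$ stays below, inside or above the \emph{main range}
\[
N^{-0.68}\le p\le\sqrt{6K\log n/n},
\]
where $K$ is the absolute constant of Lemma~\ref{lem:deep}. Above the main range $\lambda_0,\lambda_1\to0$. Since $\lambda_1\ge\lambda_0\ge pne^{-3p^2n/2}$, and the last expression is unimodal in $p$,
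\begin{equation}\label{eq:quarter}
\lambda_0,\lambda_1\to\infty\quad\text{whenever}\quad p^2n\le(\log n)/4 .
\end{equation}
All estimates are uniform in the sets and characters involved. We put
\[
g=n^{1/100}\qquad\text{and}\qquad\Phi=4\sqrt{pN\log N}.
\]

\subsection{Group-theoretic facts}

By a \emph{character} we mean a non-zero homomorphism $\chi\colon G\to\R/\Z$, which is required to have order $2$ if $q=2$. Note that $N$ is odd if $q$ is odd. We write $\|t\|$ for the distance from $t$ to the nearest integer. The set
\[
\O_\chi=\chi^{-1}\big([1/3,2/3)\big)
\]
is sum-free. If $\chi$ has order $m$, then its fibres have size $h=N/m$, and $|\O_\chi|$ equals $N/3$, $(N-h)/3$ or $(N+h)/3$ according as $m\equiv0$, $1$ or $2\pmod3$. Set $\mu=1/3+1/(3q)$.

\begin{fact}[\cite{DY} and {\cite[Lemma 5.6]{GR}}]\label{fact:DY}
The members of $\SF(G)$ are the sets $\O_\chi$ with $\chi$ of order $q$, and they have size $\mu N$. Every sum-free set with more than $\big(\frac13+\frac1{3(q+1)}\big)N$ elements is contained in one of them.
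\end{fact}

Write $M=|\SF(G)|\le N$. Distinct sets $\O,\O'\in\SF(G)$ satisfy
\begin{equation}\label{eq:far}
|\O\setminus\O'|\ge n/2 .
\end{equation}
Indeed, if their characters have the same kernel then $\O\setminus\O'$ contains a fibre, and otherwise it has size $\mu(1-\mu)N$.

When $q$ is large we use the following stability theorem, proved in the Appendix.

\begin{prop}\label{prop:dense}
Suppose that $q$ is odd and that $F\subset G$ is sum-free.
\begin{itemize}
\item[$(a)$] If $\|\chi(x)\|>1/4$ for all $x\in F$, then there are $\psi\in\{\chi,-\chi\}$ and an arc $J\supset[1/3,2/3)$ such that $I=\psi^{-1}(J)$ contains $F$ and $|I\setminus\O_\psi|\le9(\mu N-|F|)$.
\item[$(b)$] If $q\to\infty$ and $|F|\ge N/3-o(N)$, then for large $N$ some character $\chi$ satisfies the hypothesis of $(a)$.
\end{itemize}
\end{prop}

\subsection{Probabilistic tools}

Harris's inequality (see~\cite{JLR}) states that two decreasing events are positively correlated. We mostly use it in the following equivalent form. If one event is increasing in $A\cap\O$ and decreasing in $A\setminus\O$, and another has the opposite monotonicity, then they are negatively correlated.

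For a graph $\Gamma$ whose vertices lie in $G$, let $\Gamma[A]$ be the subgraph induced by the vertices in $A$. We call a graph \emph{empty} if it has no edges, and write $\nu$ for the matching number. The use of a maximal matching in the next lemma follows~\cite{BMS1}.

\begin{lemma}\label{lem:janson}
Let $\Gamma$ have maximum degree at most $D$, and let $\xi=p^2e(\Gamma)$. For every integer $t\ge0$,
\[
\Pr\big(\nu(\Gamma[A])\le t\big)\le\bigg(\sum_{i=0}^t\frac{\xi^i}{i!}\bigg)\exp\bigg(-\frac{\xi-2tp^2D}{1+2pD}\bigg).
\]
\end{lemma}

\begin{proof}
The case $t=0$ is Janson's inequality~\cite[Theorem 2.18]{JLR}. In general, let $Z$ be the vertex set of a maximal matching of $\Gamma[A]$, with $i\le t$ edges. There are at most $e(\Gamma)^i/i!$ choices for the matching. The events that $Z\subset A$ and that $(\Gamma-Z)[A]$ is empty are independent, and $e(\Gamma-Z)\ge e(\Gamma)-2tD$. Now apply the case $t=0$ to $\Gamma-Z$.
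\end{proof}

In the main range $p^3N=o(1)$. So in this range, if $D=O(1)$ and $j\in\{0,1\}$, then Lemma~\ref{lem:janson} and Harris's inequality give
\begin{equation}\label{eq:empty}
\Pr\big(\Gamma[A]\text{ is empty}\big)=(1+o(1))e^{-\xi}\quad\text{and}\quad\Pr\big(\nu(\Gamma[A])\le j\big)\le(1+o(1))\pi_j(\xi).
\end{equation}

\subsection{Sparse transference}

We need a local form of a standard consequence of the container method.

\begin{lemma}\label{lem:transfer}
For every $\eps>0$ there is $C$ with the following property. Suppose that $V\subset G$ has size $v$, that $|V+V+V|\le10v$, and that $p^2v\ge C$. Then, with probability at least $1-e^{-pv/C}$, for every sum-free $B\subset A\cap V$ there is a sum-free $F\subset V$ with
\[
|B\setminus F|\le\eps pv\qquad\text{and}\qquad|B|\le p|F|+\eps pv .
\]
\end{lemma}

\begin{proof}
The $3$-uniform hypergraph of solutions of $a+b=c$ in $V$ has degrees $O(v)$ and codegrees $O(1)$. The container theorem~\cite[Theorem 2.2]{BMS2} (see also~\cite{ST}) therefore gives, for each $\eta>0$ and large $v$, a constant $C'=C'(\eta)$ and sets $U(T)\subset V$ with the following properties. Each $U(T)$ contains at most $\eta v^2$ solutions, and every sum-free $B\subset V$ has a subset $T$ with $|T|\le C'\sqrt v$ and $B\subset T\cup U(T)$.

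If $\eta$ is small, then $U=U(T)$ has a sum-free subset $F(T)$ that omits at most $\eps v/4$ of its elements. We recall the argument of Kr\'al', Serra and Vena~\cite{KSV}. Form a tripartite graph on copies of $V$, $V+V$ and $V+V+V$. Join $y$ to $y+a$ in each later part, for each $a\in U$, and label this edge $a$. The graph has at most $21v$ vertices and $\eta v^3$ triangles, so by the triangle removal lemma some $\eps v^2/12$ edges meet all triangles. Each solution in $U$ yields $v$ edge-disjoint triangles, so one of its members labels at least $v/3$ of these edges. Delete all such labels from $U$.

Given that $T\subset A$, Chernoff's inequality shows that, with probability at least $1-2e^{-cpv}$ where $c=c(\eps)>0$, the set $A\setminus T$ has at most $p|F(T)|+\eps pv/4$ elements in $F(T)$ and at most $\eps pv/2$ in $U(T)\setminus F(T)$. If $C$ is large, then $C'\sqrt v\le\eps pv/4$ and $\sum_{t\le C'\sqrt v}\binom vtp^t\le e^{cpv/2}$. A union bound over $T$ finishes the proof.
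\end{proof}

\section{Edge counts in Cayley graphs}\label{sec:edges}

Fix a character $\chi$ of order $m$, and write $\O=\O_\chi$ and $h=N/m$. Call $x$ \emph{outer} if $x\notin\O\cup\{0\}$. For a set $S$ of outer elements, let $\G_S$ be the graph on $\O$ in which distinct $y,z$ are adjacent if $y+z$, $y-z$ or $z-y$ lies in $S$. Put
\[
\G_x=\G_{\{x\}},\qquad e_x=e(\G_x),\qquad R_x=\{y\in\O:y=2x\text{ or }2y=x\}.
\]
Each $\G_x$ has maximum degree at most $3$, so $e_x\le N$, and each pair is an edge of at most three of the graphs $\G_x$. The set $(A\cap\O)\cup\{x\}$ is sum-free if and only if $\G_x[A]$ is empty and $A\cap R_x=\emptyset$. If $B\in\SF(A)$ and $S\subset B\setminus\O$, then $B\cap\O$ is independent in $\G_S$ and $|B|\ge|A\cap\O|$, so
\begin{equation}\label{eq:cover}
\nu(\G_S[A])\le|(A\cap\O)\setminus B|\le|B\setminus\O| .
\end{equation}

\begin{lemma}\label{lem:edges}
Let $x$ be outer.
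\begin{itemize}
\item[$(a)$] If $q$ is odd, then $e_x\ge(1/3-\|\chi(x)\|)N-h/3$. If also $m\not\equiv1\pmod3$ and $h>1$, then $e_x\ge h/3$.
\item[$(b)$] If $q$ is odd and $m\equiv2\pmod3$, define $i\ge1$ by $m\|\chi(x)\|=(m+1)/3-i$. Then $e_x=3ih/2-O(1)$ and $|R_x|\le2$.
\item[$(c)$] If $q=2$, let $\rho_0$ and $\rho_1$ count the solutions of $2y=0$ in $G\setminus\O$ and in $\O$. Then $e_x\ge n/2$, and
\[
e_x+|R_x|/2=\begin{cases}n-\rho_1/2&\text{if }2x=0,\\3n/2-\rho_1&\text{otherwise.}\end{cases}
\]
Moreover $|R_x|\in\{0,\rho_0\}$, and at most $n/\rho_0$ of the sets $R_x$ are non-empty.
\item[$(d)$] For every $L\ge h/3$, at most $12L$ outer elements satisfy $e_x<2L$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $q$ be odd. As $\O$ consists of consecutive fibres, at least $|\O|-\|\chi(x)\|N$ elements $y\in\O$ have $y+x\in\O$, and they give distinct edges. If $m\not\equiv1\pmod3$, this quantity is at least $h$ unless $\chi(x)=2/3$. In that case the fibre over $1/3$ contains $(h-1)/2$ edges $\{y,x-y\}$. This proves $(a)$. In $(b)$ we have $\O=-\O$, so there are $ih$ difference edges and $ih/2-O(1)$ sum edges. A sum edge is also a difference edge exactly when it has an endpoint $y$ with $2y=0$, which is impossible here.

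Part $(c)$ is \cite[Lemma 3.3]{BCMS}. In its two cases there are $n/2$ or $n$ difference edges, $(n-|R_x|)/2$ sum edges, and $\rho_1/2$ or $\rho_1$ edges of both kinds. The non-empty sets $R_x$ are disjoint cosets of a subgroup of order $\rho_0$.

Part $(d)$ is trivial if $q=2$. Otherwise, by $(a)$, the elements in question lie in the preimages of two arcs, each preimage having size at most $2L+4h/3\le6L$.
\end{proof}

The next lemma explains the definition of $\lambda_j$.

\begin{lemma}\label{lem:lambda}
In the main range, all but $o(M)$ of the sets $\O\in\SF(G)$, which we call \emph{typical}, have the following property. There is a set $X$ of outer elements, each with $e_x\le3n/2$ and $|R_x|\le\log n$, such that
\[
\sum_{x\in X}p\,\pi_j(p^2e_x)=\lambda_j+o(1+\lambda_j)\qquad\text{for }j\in\{0,1\}.
\]
If $p^2n\ge(\log n)/4$, then the same estimate holds for the sum over all outer elements.
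\end{lemma}

\begin{proof}
For odd $q$, let $X$ consist of the $2n$ elements with $i=1$ in Lemma~\ref{lem:edges}$(b)$. Each larger $i$ accounts for at most $2n$ elements, and these contribute $o(\lambda_j)$ in total when $p^2n\to\infty$.

For $q=2$, let $X$ consist of the outer elements with $|R_x|\le\log n$. Either $\rho_0=\rho_1=\rho$, or $\rho_0=2\rho$ and $\rho_1=0$. Suppose first that $\rho\ge n^{0.6}$. The second alternative requires $\chi$ to factor through a group of order $n/\rho$, so it occurs for only $o(M)$ of the $M=2\rho-1$ sets. We declare the others typical. For these, all but $O(n^{0.4})$ outer elements have $R_x=\emptyset$, and the sum matches the definition of $\lambda_j$ up to an error $O(pn^{0.4})=o(1)$.

If $\rho<n^{0.6}$, we declare every set typical. The elements with $2x=0$, and likewise the first term of $\lambda_j$, contribute $O\big(pn^{0.6}\pi_j(p^2n)\big)$. This is $o(1)$ if $p^2n\ge(\log n)/4$, and is $o(\lambda_j)$ otherwise. The other $n-o(n)$ outer elements have $p^2e_x=3p^2n/2+o(1)$, and at most $n/\log n$ of them lie outside $X$.
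\end{proof}

We control overlaps between the graphs $\G_x$ by adding one element at a time.

\begin{lemma}\label{lem:overlap}
Suppose that $p$ is in the main range and $\lambda_0=O(1)$. Let $m\equiv2\pmod3$ with $m=(1+o(1))q$, and let $\eta=o(1)$. For every set $S$ of outer elements,
\[
\sum_{x\textup{ outer}}p\exp\Big(-(1-\eta)p^2\big|E(\G_x)\setminus E(\G_S)\big|\Big)\le n^{o(1)}\big(1+pq|S|\big).
\]
\end{lemma}

\begin{proof}
At most $3e(\G_S)\log n/n\le3q|S|\log n$ of the graphs $\G_x$ share more than $n/\log n$ edges with $\G_S$, and each contributes at most $p$. Since $p^2n=O(\log n)$, each remaining term is $O\big(pe^{-(1-\eta)p^2e_x}\big)$. It therefore suffices to treat $S=\emptyset$. Recall from~\eqref{eq:quarter} that $p^2n\ge(\log n)/4$.

For odd $q$, Lemma~\ref{lem:edges}$(b)$ bounds the sum by a geometric series with sum $n^{o(1)}\lambda_0$. For $q=2$ we have $e_x\le3n/2$, so we may drop $\eta$ at the cost of a factor $n^{o(1)}$. If $\O$ is typical, apply Lemma~\ref{lem:lambda}. If not, then $\rho_0=2\rho\ge n^{0.6}$ and $\rho_1=0$, and Lemma~\ref{lem:edges}$(c)$ gives $\sum_xpe^{-p^2e_x}\le2\lambda_0+o(1)$.
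\end{proof}

\section{The leading set}\label{sec:leader}

In this section $p$ is in the main range. For $\O\in\SF(G)$, define
\[
\lead_\O(A)=\min\big\{|A\cap\O|-|A\cap\O'|:\O\ne\O'\in\SF(G)\big\},
\]
with the value $\infty$ if $M=1$. This function is increasing in $A\cap\O$ and decreasing in $A\setminus\O$. It changes by at most $1$ when one element is added or removed. Let $\W_\O$ be the event that $\lead_\O(A)>0$. These events are disjoint.

\begin{lemma}\label{lem:lead}
If $|t|\le10g$, then $\Pr\big(\lead_\O(A)\ge t\big)=(1+o(1))/M$.
\end{lemma}

\begin{proof}
The lead depends only on the numbers of elements of $A$ in the cosets of $qG$. These numbers are exchangeable, and the automorphisms of the vector space $G/qG$ act transitively on $\SF(G)$. So the distribution of $\lead_\O(A)$ does not depend on $\O$, and hence
\[
\Pr\big(\lead_\O(A)\ge10g\big)\le1/M\le\Pr\big(\lead_\O(A)\ge-10g\big).
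\]
Put $\theta=1/(\sqrt{pN}\log N)$, and let $A'$ be the union of $A$ with an independent $p\theta$-random subset of $\O$. By~\eqref{eq:far}, for each $\O'\ne\O$ the number of elements of $A'\setminus A$ in $\O\setminus\O'$ is binomial with mean at least
\[
\frac{p\theta n}4=\frac{\sqrt{pN}}{4q\log N}\ge N^{0.015}.
\]
Hence $\lead_\O(A')\ge\lead_\O(A)+20g$ with probability $1-o(N^{-2})$.

On the other hand, for $U\subset G$ with $|U\cap\O|=k$,
\[
\frac{\Pr(A'=U)}{\Pr(A=U)}=\big(1+(1-p)\theta\big)^k(1-p\theta)^{|\O|-k}\le e^{\theta(k-p|\O|)}.
\]
This is at most $1+o(1)$ if $k\le p|\O|+\theta pN+\Phi$, and $A'$ satisfies this condition with probability $1-o(N^{-2})$. Therefore
\[
\Pr\big(\lead_\O(A)\ge-10g\big)\le(1+o(1))\Pr\big(\lead_\O(A)\ge10g\big)+o(N^{-2}),
\]
and the lemma follows.
\end{proof}

Thus with high probability there is a set $\O^*\in\SF(G)$ whose lead is at least $10g$, and it is typical. To prove a statement about $\O^*$, it suffices to prove it for each typical $\O$ conditionally on $\W_\O$. The next lemma allows us to compute under this conditioning.

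\begin{lemma}\label{lem:decouple}
Let $\O\in\SF(G)$.
\begin{itemize}
\item[$(a)$] If $Z\subset G$ has at most $4g$ elements, and $\D$ is a decreasing event determined by $A\cap(\O\setminus Z)$, then
$\Pr\big(\{Z\subset A\}\cap\D\mid\W_\O\big)\le(1+o(1))p^{|Z|}\Pr(\D)$.
\item[$(b)$] If $\Gamma$ is a graph on a subset of $\O$ with maximum degree at most $3$ and at most $3n/2$ edges, then
$\Pr\big(\lead_\O(A)\ge g\mid\Gamma[A]\text{ is empty}\big)\ge(1-o(1))/M$.
\end{itemize}
\end{lemma}

\begin{proof}
If $\lead_\O(A\cup Z)>0$ then $\lead_\O(A)\ge-4g$. So, by Harris's inequality,
\[
\Pr\big(\{Z\subset A\}\cap\D\cap\W_\O\big)\le p^{|Z|}\,\Pr(\D)\,\Pr\big(\lead_\O(A)\ge-4g\big),
\]
and $(a)$ follows from Lemma~\ref{lem:lead}.

For $(b)$, let $\I$ be the event that $\Gamma[A]$ is empty, and let $C$ be the set of non-isolated vertices of $\Gamma[A]$. Fix a possible value $c$ of $C$ with $|c|\le g$. Let $\I_c$ be the event that $\I$ holds and $A$ avoids both $c$ and its neighbourhood. By Harris's inequality, $\Pr(\I_c\mid\I)\ge1-4pg$. The law of $A$ given $\I_c$ equals the law of $A\setminus c$ given $C=c$. Hence
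\[
\Pr\big(\lead_\O(A)\ge g\mid\I\big)\ge(1-4pg)\,\Pr\big(\lead_\O(A)\ge2g\mid C=c\big).
\]
Averaging over $c$, the left-hand side is at least $(1-4pg)\big(\Pr(\lead_\O(A)\ge2g)-\Pr(|C|>g)\big)$. If $|C|>g$, then $\Gamma[A]$ has a matching with $k=\lceil g/6\rceil$ edges. This has probability at most $(3p^2n/2)^k/k!=o(N^{-2})$. Now apply Lemma~\ref{lem:lead}.
\end{proof}

\section{Proof of the 0-statement}\label{sec:zero}

Let $p$ be in the main range, let $\O$ be typical, and let $X$ be given by Lemma~\ref{lem:lambda}. For $j\in\{0,1\}$, define
\[
\Sigma_j=\big\{x\in X:A\cap R_x=\emptyset\text{ and }e(\G_x[A])\le j\big\}\qquad\text{and}\qquad Y_j=|A\cap\Sigma_j| .
\]

\begin{prop}\label{prop:poisson}
Condition on $\W_\O$. If $\lambda_j\to\lambda<\infty$, then $Y_j$ converges in distribution to a Poisson variable with mean $\lambda$, and its expectation tends to $\lambda$. If $\lambda_j\to\infty$, then $Y_j\ge1$ with high probability.
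\end{prop}

\begin{proof}
We drop the subscript from $\Sigma_j$ and $Y_j$, and write $\xi_x=p^2e_x$. We begin with first moments. Let $x\in X$, and let $f$ be either the empty set or, if $j=1$, an edge of $\G_x$ that avoids $R_x$. Let $Q$ be the union of $R_x$, $f$ and the neighbourhood of $f$ in $\G_x$, so $|Q|\le\log n+6$. Let $\E(x,f)$ be the event that $A\cap Q=f$ and $(\G_x-Q)[A]$ is empty. These events partition the event $x\in\Sigma$. By~\eqref{eq:empty} they have probability $(1+o(1))p^{|f|}e^{-\xi_x}$. Hence
\[
\Pr(x\in\Sigma)=(1+o(1))\pi_j(\xi_x)\qquad\text{and}\qquad\Ex[Y]=\lambda_j+o(1+\lambda_j).
\]
Conditioned on $\E(x,f)$ and $x\in A$, the set $A$ agrees outside $Q\cup\{x\}$ with a $p$-random set conditioned to be independent in $\G_x-Q$. As $|Q|+1<g$, Lemma~\ref{lem:decouple}$(b)$ shows that $\W_\O$ has conditional probability at least $(1-o(1))/M$. Summing over $x$ and $f$ gives $\Ex[Y\mid\W_\O]\ge(1-o(1))\Ex[Y]$.

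Now $Y$ is decreasing in $A\cap\O$ and increasing in $A\setminus\O$, so $\Pr(Y\ge t\mid\W_\O)\le\Pr(Y\ge t)$ for every $t$, by Harris's inequality. Consequently
\begin{equation}\label{eq:close}
\sum_{t\ge1}\big|\Pr(Y\ge t)-\Pr(Y\ge t\mid\W_\O)\big|=\Ex[Y]-\Ex[Y\mid\W_\O]=o\big(\Ex[Y]\big).
\end{equation}

It remains to find the unconditional law of $Y$, and we may assume that $\lambda_j$ is bounded away from $0$. Suppose that $x,y\in X$ are distinct and that $\G_x$ and $\G_y$ share at most $n/\log^2n$ edges. Let $f$ and $f'$ range over the choices above for $x$ and $y$. By~\eqref{eq:empty},
\[
\Pr(x,y\in\Sigma)\le(1+o(1))e^{-\xi_x-\xi_y}\sum_{f,f'}p^{|f\cup f'|}\le(1+o(1))\pi_j(\xi_x)\pi_j(\xi_y),
\]
because the intersecting pairs $f,f'$ contribute $O(p^3n+p^2n/\log^2n)=o(1)$ to the sum. For each $x$, only $O(\log^2n)$ elements $y$ have a larger overlap, whereas $\Ex|\Sigma|=\Omega(1/p)$. By Chebyshev's inequality, $p|\Sigma|/\lambda_j\to1$ in probability.

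The set $\Sigma$ is determined by $A\cap\O$, so given $\Sigma$ the variable $Y$ is binomial with parameters $|\Sigma|$ and $p$. If $\lambda_j\to\lambda<\infty$, then $Y$ is therefore asymptotically Poisson, and~\eqref{eq:close} transfers this to the conditional law. If $\lambda_j\to\infty$, then $Y\ge\lambda_j/2$ with high probability. In this case~\eqref{eq:close} shows that the average of $\Pr(Y\ge t\mid\W_\O)$ over $1\le t\le\lambda_j/2$ tends to $1$.
\end{proof}

\begin{proof}[Proof of the 0-statement in Theorem~\ref{thm:main}]
Above the main range there is nothing to prove. Below it, $A$ is sum-free with high probability, since $p^3N^2+p^2N+p=o(1)$. It lies in a member of $\SF(G)$ with probability at most $N(1-p)^{N/2}=o(1)$. So both properties fail with high probability.

In the main range, suppose that $\W_\O$ holds. If $Y_0\ge1$, then an element of $A$ can be added to $A\cap\O$, so $\P_0$ fails. If $Y_1\ge1$, then an outer element of $A$ can be added after deleting at most one element. The resulting sum-free set has size at least $|A\cap\O|$ and is not contained in $\O$. By $\W_\O$, it is contained in no member of $\SF(G)$. Either it belongs to $\SF(A)$ or $\ex(A)>0$, and in both cases $\P_1$ fails. The result follows from Lemma~\ref{lem:lead} and Proposition~\ref{prop:poisson}.
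\end{proof}

\section{Proof of the 1-statement}\label{sec:one}

We may now assume that $\lambda_0=O(1)$. Then $p^2n\ge(\log n)/4$, which gives
\begin{equation}\label{eq:pN}
pN\ge\tfrac13\sqrt{qN\log N}\qquad\text{and}\qquad\Phi=o(pn).
\end{equation}
By Chernoff's inequality and a union bound over at most $N^3$ sets, with high probability
\begin{equation}\label{eq:chernoff}
\big||A\cap I|-p|I|\big|\le\Phi\quad\text{whenever $I$ is the preimage of an arc under a character.}
\end{equation}
In particular, every $B\in\SF(A)$ then has $|B|\ge\mu pN-\Phi$. We shall show that $B$ has $o(pn)$ elements outside a suitable $\O_\chi$, then that it has at most $g$, and finally that these elements do not interact.

\subsection{Stability}

Given a constant $K$ and a character with fibres of size $h$, call a pair $(w,L)$ \emph{admissible} if $w$ is a positive integer and
\[
L\ge\max\{h/3,\,Kw/p\},\qquad p^2L\ge K\log\Big(2+\frac1{pw}\Big),\qquad\max\{w,\,p^2L\}\ge K\log N .
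\]

\begin{lemma}\label{lem:deep}
There is an absolute constant $K$ such that the following holds with high probability. For every $B\in\SF(A)$, every character $\chi$, and every admissible pair $(w,L)$ with $w=|B\setminus\O_\chi|$, at most $2Kw/(p^2L)$ elements $x\in B\setminus\O_\chi$ have $e_x\ge L$.
\end{lemma}

\begin{proof}
Take $K\ge3000$ large. Admissibility is preserved when $L$ increases, so we may assume that $L\le N$ is an integer. Fix $\chi$ and an admissible pair, and put $u=p^2L$ and $s=\lceil Kw/u\rceil\le2/p$. Let $S$ be a set of $s$ outer elements with $L\le e_x<2L$. Then $\G_S$ has maximum degree at most $6/p$, and $\xi=p^2e(\G_S)\ge su/3\ge1000w$. Since $\sum_{i\le w}\xi^i/i!\le1000^we^{\xi/1000}$, Lemma~\ref{lem:janson} gives
\[
\Pr\big(\nu(\G_S[A])\le w\big)\le e^{-\xi/15}\le e^{-su/45}.
\]
This event is independent of the event $S\subset A$. By Lemma~\ref{lem:edges}$(d)$, the expected number of sets $S$ for which both hold is at most
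\[
\binom{12L}sp^se^{-su/45}\le\Big(\frac{33u^2}{pw}\,e^{-u/45}\Big)^s\le e^{-su/90}\le N^{-4}.
\]
Here we used $s\ge w/u$, admissibility, and $su\ge\max\{u,w\}$.

So with high probability there is no such $S$ for any of the at most $N^3$ triples $(\chi,w,L)$. By~\eqref{eq:cover}, fewer than $Kw/(p^2L)$ elements of $B\setminus\O_\chi$ then have $L\le e_x<2L$. Apply this to $L,2L,4L,\dots$ and sum.
\end{proof}

\begin{lemma}\label{lem:scale}
With high probability, for every $B\in\SF(A)$ there is a character $\chi$ with $|B\setminus\O_\chi|=o(pn)$. Its order $m$ satisfies $m\equiv2\pmod3$ and $q\le m\le(1+o(1))q$.
\end{lemma}

\begin{proof}
Choose $\chi$ to minimise $w=|B\setminus\O_\chi|$, and write $\O=\O_\chi$ and $h=N/m$. By~\eqref{eq:chernoff},
\begin{equation}\label{eq:deficit}
p\big(\mu N-|\O|\big)\le w+2\Phi .
\end{equation}
If $w=o(pn)$, then $|\O|=\mu N-o(n)$, which gives the assertions about $m$. So it suffices to bound $w$.

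Lemma~\ref{lem:transfer} with $V=G$ gives a sum-free set of size $\mu N-o(N)$ that contains all but $o(pN)$ elements of $B$. By Fact~\ref{fact:DY} if $q$ is constant, and by Proposition~\ref{prop:dense} and~\eqref{eq:chernoff} if $q\to\infty$, it follows that $w=o(pN)$. This finishes the proof for constant $q$.

Let $q\to\infty$, fix $\delta>0$, and suppose that $w\ge\delta pn$. Put $L=Kw/p=o(N)$. Since $pw\to\infty$, the pair $(w,\max\{L,h/3\})$ is admissible. By Lemma~\ref{lem:deep},
\begin{equation}\label{eq:fewdeep}
\text{only $o(w)$ elements $x\in B\setminus\O$ have }e_x\ge\max\{L,h/3\}.
\end{equation}

\medskip\noindent\textbf{Case 1:} $L<h/3$. By~\eqref{eq:pN} and~\eqref{eq:deficit} we have $\mu N-|\O|\le2w/p<h/3$, so $m\not\equiv1\pmod3$. By Lemma~\ref{lem:edges}$(a)$, every outer element has $e_x\ge h/3$. This contradicts~\eqref{eq:fewdeep}.

\medskip\noindent\textbf{Case 2:} $L\ge h/3$. Put $D=\lceil3L\rceil/N$, so that $1/m\le D=o(1)$, and define
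\[
V=\big\{x:1/3-D\le\|\chi(x)\|\le1/3+2D\big\},\qquad U=\big\{x:\|\chi(x)\|>1/3+2D\big\}.
\]
Elements of $B$ outside $U\cup V$ have $e_x\ge L$, by Lemma~\ref{lem:edges}$(a)$. So their number $d$ is $o(w)$.

The set $V$ is the preimage of two arcs of length $3D$. Hence $4DN\le|V|\le8DN$ and $|V+V+V|\le40DN$. There are at most $N^2$ possible sets $V$, and each has at least $\delta n$ elements. We may therefore assume that the conclusion of Lemma~\ref{lem:transfer} holds for all of them, with $\eps=1/(1000K)$. Let $F\subset V$ be the sum-free set that it provides for $B\cap V$.

We claim that $F\cup U$ is sum-free. A solution of $x+y=z$ in this set gives three numbers $\chi(x),\chi(y),-\chi(z)$, represented in $[1/3-D,2/3+D]$, with sum $1$ or $2$. Replacing each number $t$ by $1-t$ if necessary, we may assume that the sum is $1$. Then each number is at most $1/3+2D$, so $x,y,z\in F$, which is impossible.

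By~\eqref{eq:chernoff} we have $\mu pN-\Phi\le|B|\le d+p|F|+\eps p|V|+p|U|+\Phi$, and so
\[
p\big(\mu N-|F\cup U|\big)\le d+\eps p|V|+2\Phi .
\]
Apply Proposition~\ref{prop:dense}$(a)$ to $F\cup U$, obtaining $\psi$ and $I$. The set $I\setminus\O_\psi$ is the preimage of at most two arcs. By the minimality of $w$ and~\eqref{eq:chernoff},
\[
w\le|B\setminus\O_\psi|\le d+\eps p|V|+p|I\setminus\O_\psi|+2\Phi\le10d+10\eps p|V|+20\Phi .
\]
As $p|V|\le32Kw$, the right-hand side is at most $w/3+o(w)$, a contradiction. Since $\delta$ was arbitrary, the lemma follows.
\end{proof}

We record one more consequence of Lemma~\ref{lem:janson}. Suppose that $p$ is in the main range, that $S$ consists of $s$ outer elements with $1\le s\le\delta/p$, where $\delta=o(1)$, and that $\Gamma\subset\G_S$. Using $\sum_{i\le s}\xi^i/i!\le(\log n)^se^{\xi/\log n}$, we obtain
\begin{equation}\label{eq:fine}
\Pr\big(\nu(\Gamma[A])\le s\big)\le n^{o(s)}\exp\big(-(1-\eta)p^2e(\Gamma)\big),
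\end{equation}
where $\eta=6\delta+1/\log n$. Given an ordering $x_1,\dots,x_s$ of $S$, put
\[
\omega_i(x)=p\exp\Big(-(1-\eta)p^2\big|E(\G_x)\setminus E(\G_{\{x_1,\dots,x_{i-1}\}})\big|\Big).
\]
Then $p^s\exp\big(-(1-\eta)p^2e(\G_S)\big)=\prod_i\omega_i(x_i)$, and Lemma~\ref{lem:overlap} bounds $\sum_x\omega_i(x)$.

\begin{lemma}\label{lem:small}
With high probability, every $B\in\SF(A)$ satisfies $|B\setminus\O|\le g$ for some $\O\in\SF(G)$. Above the main range, we may take $B\subset\O$.
\end{lemma}

\begin{proof}
Let $\chi$ be given by Lemma~\ref{lem:scale}, and let $w=|B\setminus\O_\chi|=o(pn)$. Every outer element has $e_x\ge n/3$, by Lemma~\ref{lem:edges}. So the pair $(w,n/3)$ cannot be admissible, as otherwise Lemma~\ref{lem:deep} would give $w\le6Kw/(p^2n)<w$. Above the main range, this forces $w=0$. In the main range it forces $w<\delta/p$ for each fixed $\delta>0$, and hence for some $\delta=o(1)$.

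In the latter case let $g\le s\le\delta/p$. By~\eqref{eq:fine} and Lemma~\ref{lem:overlap}, for a given $\chi$ the expected number of sets $S\subset A$ of $s$ outer elements with $\nu(\G_S[A])\le s$ is at most
\[
\frac{n^{o(s)}(1+pqs)^s}{s!}\le\Big(n^{o(1)}\big(1/s+pq\big)\Big)^s\le2^{-s}.
\]
Summing over $s$ and $\chi$, and using~\eqref{eq:cover}, we find that $w\le g$ with high probability.

It remains to show that $m=q$. Otherwise $q+3\le m\le2q$, so $\mu N-|\O_\chi|\ge N/(2q^2)$. Then~\eqref{eq:deficit} gives $pN\le6q^2\Phi$, that is, $pN\le576q^4\log N$. By~\eqref{eq:pN} this implies $N\le3\cdot10^6q^7\log N$, contrary to~\eqref{eq:q}.
\end{proof}

\subsection{Interactions between outer elements}

Fix $\O\in\SF(G)$. Say that two outer elements $x,y$ are \emph{linked} if some vertex lies both in an edge of $\G_x[A]$ and in an edge of $\G_y[A]$. A set of outer elements is \emph{connected} if the links make it a connected graph.

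\begin{lemma}\label{lem:linked}
Let $p$ be in the main range, and condition on $\W_\O$. With high probability, every connected set $S\subset A$ with $2\le|S|\le g$ satisfies $\nu(\G_S[A])>|S|$.
\end{lemma}

\begin{proof}
Let $S$ be a counterexample of size $s$. Order it as $x_1,\dots,x_s$ so that each $x_i$ with $i\ge2$ is linked to some $x_{k(i)}$ with $k(i)<i$. Thus there are $z_i,u_i,v_i\in A\cap\O$ with $z_iu_i\in E(\G_{x_{k(i)}})$ and $z_iv_i\in E(\G_{x_i})$. Let $Z$ be the set of all these vertices, so $|Z|\le3s$. Then $S\cup Z\subset A$ and $\nu\big((\G_S-Z)[A]\big)\le s$. Deleting $Z$ removes at most $9s^2=o(p^{-2})$ edges. By Lemma~\ref{lem:decouple}$(a)$ and~\eqref{eq:fine}, a given configuration therefore occurs with conditional probability at most
\[
n^{o(s)}\,p^{|Z|}\prod_{i=1}^s\omega_i(x_i).
\]

We sum this over configurations one index at a time, charging a factor $p$ to each vertex of $Z$ when it first appears. As $pqs=o(1)$, Lemma~\ref{lem:overlap} gives $\sum_x\omega_i(x)\le n^{o(1)}$ for each $i$. In particular, $x_1$ contributes $n^{o(1)}$.

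For $i\ge2$ there are at most $s$ choices of $k(i)$. The ordered edge $(z_i,u_i)$ contributes at most $2p^2N+18s$, where the second term accounts for edges that meet an earlier vertex. The pairs $(x_i,v_i)$ with $v_i$ new contribute at most $3p\sum_x\omega_i(x)$. If $v_i$ is not new, there are at most $3s$ choices for it and then three for $x_i$, and these contribute at most $9sp$. Since $p^2N\le n^{1/6+o(1)}$, the index $i$ contributes at most
\[
s\big(2p^2N+18s\big)\big(pn^{o(1)}+9sp\big)\le n^{-0.3}.
\]
The total is at most $\sum_{s\ge2}n^{o(s)-0.3(s-1)}=o(1)$.
\end{proof}

\begin{proof}[Completion of the proof of Theorem~\ref{thm:main}]
Above the main range, Lemma~\ref{lem:small} shows that $\P_1$ holds with high probability, as required. So let $p$ be in the main range. By Lemmas~\ref{lem:lead} and~\ref{lem:small}, with high probability every $B\in\SF(A)$ satisfies $|B\setminus\O^*|\le g$. Indeed, the set $\O$ in Lemma~\ref{lem:small} has $|A\cap\O|\ge|A\cap\O^*|-g$, and so equals $\O^*$.

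Fix a typical $\O$ and condition on $\W_\O$. Let $Y_j'\ge Y_j$ be the number of outer elements $x\in A$ with $\nu(\G_x[A])\le j$. By Lemma~\ref{lem:decouple}$(a)$, \eqref{eq:empty} and Lemma~\ref{lem:lambda}, its conditional expectation is at most $\lambda_j+o(1+\lambda_j)$. If $\lambda_j=O(1)$, then Proposition~\ref{prop:poisson} and Markov's inequality show that $Y_j'=Y_j$ with high probability.

Let $B\in\SF(A)$ satisfy $|B\setminus\O|\le g$, and let $S_1,S_2,\dots$ be the connected components of $B\setminus\O$. Edges of different graphs $\G_{S_i}[A]$ are disjoint, so~\eqref{eq:cover} gives
\[
0\le\ex(A)=|B|-|A\cap\O|\le\sum_i\big(|S_i|-\nu(\G_{S_i}[A])\big).
\]
By Lemma~\ref{lem:linked}, with high probability every component of size at least $2$ contributes a negative term. A component $\{x\}$ contributes $1-\nu(\G_x[A])$. It follows that $\ex(A)\le Y_0'$, and that $B\subset\O$ if $Y_1'=0$. Together with Proposition~\ref{prop:poisson}, this proves the 1-statement for both properties.

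Finally, we show that $\ex(A)\ge Y_0$ with high probability. The set $(A\cap\O)\cup(A\cap\Sigma_0)$ is sum-free unless there are distinct $x,y\in A\cap\Sigma_0$ such that $x+y$ or $x-y$ lies in $A$. Call this third element $z$. If $z\notin\{x,y\}$, apply Lemma~\ref{lem:decouple}$(a)$ with $Z=\{x,y,z\}$ to the event that $(\G_{\{x,y\}}-z)[A]$ is empty. Otherwise $x=2y$, and we apply it with $Z=\{y,2y\}$ to the event that $\G_y[A]$ is empty. By~\eqref{eq:empty} and Lemma~\ref{lem:overlap}, the expected number of such pairs is at most $pn^{o(1)}=o(1)$. Thus $\ex(A)=Y_0$ with high probability, and Proposition~\ref{prop:poisson} gives its distribution.
\end{proof}

\appendix

\section{Groups with large $q$}

\subsection{Proof of Proposition~\ref{prop:dense}}

Related structure theorems are known for groups of prime order~\cite{Lev} and for groups whose order has only prime factors congruent to $1$ modulo $3$~\cite{GR,BPR}. Our choice of character in part $(b)$ is the one used by Green and Ruzsa~\cite{GR}.

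Recall that $N$ is odd. Let $\chi$ have order $m$ and fibres of size $h$. We may assume that $F$ is non-empty. Put $\ell=\min_{x\in F}\|\chi(x)\|$, and choose $x_0\in F\cup(-F)$ with $\chi(x_0)=\ell$. Then $F$ and $F+x_0$ are disjoint. We make two observations.

First, suppose that $0<\ell\le1/3$. Joining $y$ to $y+x_0$ splits $\chi^{-1}([\ell,1-\ell])$ into $\ell N$ paths, one starting at each element of $\chi^{-1}([\ell,2\ell))$. The set $F$ is independent in this graph.

Second, suppose that $3\mid m$ and that $F$ meets the fibres over $1/3$ and $2/3$ in non-empty sets $F_1$ and $F_2$. Then
\begin{equation}\label{eq:kneser}
|F_1|+|F_2|\le8h/9 .
\end{equation}
Indeed, $F_1+F_1$ lies in the fibre over $2/3$ and avoids $F_2$. Its stabiliser is thus a proper subgroup of $\ker\chi$, and has at most $h/3$ elements. By Kneser's theorem (see~\cite{GR}), $2|F_1|-h/3\le h-|F_2|$. Adding the symmetric inequality gives~\eqref{eq:kneser}.

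\begin{proof}[Proof of $(a)$]
If $F\subset\O_\psi$ for some $\psi\in\{\chi,-\chi\}$, take $I=\O_\psi$. Otherwise $\ell\le1/3$, and we take $\psi=\chi$ and $J=[\ell,1-\ell]$. If $\ell=1/3$, then $F$ meets both boundary fibres. In this case $|F|\le N/3-h/9$ by~\eqref{eq:kneser}, while $|I\setminus\O_\chi|=h$.

If $1/4<\ell<1/3$, then every path has at most two vertices, so $|F|\le\ell N$. The number $y=(1/3-\ell)N$ is at least $h/3$, and hence
\[
|I\setminus\O_\chi|\le2y+4h/3\le6y\le6(\mu N-|F|).\qedhere
\]
\end{proof}

\begin{proof}[Proof of $(b)$]
The density $a$ of $F$ is $1/3+o(1)$. Write $\widehat F(\chi)=N^{-1}\sum_{x\in F}e^{2\pi i\chi(x)}$. Since $F$ is sum-free, the sum of $|\widehat F(\chi)|^2\widehat F(\chi)$ over all homomorphisms $\chi$, including zero, vanishes. By Parseval's identity, some character $\chi$ satisfies
\[
\gamma:=-\operatorname{Re}\widehat F(\chi)\ge\frac{a^2}{1-a}=\frac16-o(1).
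\]
Its order $m$ is odd, and $m\ne5$ because $q>5$. Suppose for a contradiction that $\ell\le1/4$.

\medskip\noindent\textbf{Case 1:} $m=3$. Here $\ell=0$, so $F$ contains at most half of each fibre. Then~\eqref{eq:kneser} holds even if $F_1$ or $F_2$ is empty. It gives $\gamma\le(|F_1|+|F_2|)/(2N)\le4/27$, a contradiction.

\medskip\noindent\textbf{Case 2:} $m\ge7$ and $\ell\le0.175$. The complement $H$ of $F\cup(F+x_0)$ has density $b=1/3+o(1)$, and $|\widehat H(\chi)|\ge2\gamma\cos\pi\ell$. Spread the density of $H$ in each fibre over the arc of length $1/m$ centred at the corresponding point. This gives a function $\R/\Z\to[0,1]$ with integral $b$. Its first Fourier coefficient has modulus $|\widehat H(\chi)|\,(m/\pi)\sin(\pi/m)$, and for any such function this modulus is at most $\sin(\pi b)/\pi$. Therefore
\[
\cos\pi\ell\le\frac{3\sqrt3}{2m\sin(\pi/m)}+o(1).
\]
If $m\ge9$, then the right-hand side is below $0.845$, while the left-hand side exceeds $0.852$. If $m=7$, then the right-hand side is below $0.86$, while $\ell\le1/7$ and so the left-hand side exceeds $0.9$.

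\medskip\noindent\textbf{Case 3:} $0.175<\ell\le0.24$. Put $c=\cos2\pi\ell\in(0,1/2)$. Each path $P$ has at most four vertices, and so contains at most two elements of $F$. If there are two, they are at distance $2$ or $3$ along $P$. The sum of their values of $-\cos2\pi\chi(x)$ is at most $2c$ in the first case. In the second case it equals $-2\cos(2\pi t)\cos(3\pi\ell)$ for some $t\in[1/4,3/4]$, and so is at most $0$. It follows that every path satisfies
\[
\sum_{x\in F\cap P}\big(1-2c-\cos2\pi\chi(x)\big)\le2-2c .
\]
Summing over the paths gives $(1-2c)a+\gamma\le(2-2c)\ell$, which rearranges to
\[
\frac{1-4\ell}2\le\frac23(1-3\ell)c+o(1).
\]
But $c=\sin\big(\pi(1-4\ell)/2\big)\le\pi(1-4\ell)/2$ and $1-4\ell\ge0.04$. Hence $1\le\frac{2\pi}3(1-3\ell)+o(1)$, which is false because $\frac{2\pi}3\cdot0.475<0.995$.

\medskip\noindent\textbf{Case 4:} $0.24<\ell\le1/4$. As $m$ is odd, $m(1-4\ell)$ is a positive integer, so $m\ge25$. No path has four vertices, and at most $(1-4\ell)N+h$ paths have three. Thus $a\le1-3\ell+1/m\le0.32$, a contradiction.
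\end{proof}

\subsection{Proof of Theorem~\ref{thm:sharp}}

Using the Maynard--Tao theorem, Banks, Freiberg and Turnage-Butterbaugh~\cite[Corollary 3]{BFT} showed that there is a constant $\Delta$ such that infinitely many pairs of primes $q<q'\le q+\Delta$ satisfy $q\equiv q'\equiv2\pmod3$. Fix a small constant $a>0$, take such a pair with $q$ large, and let
\[
G=\Z_q\oplus\Z_{q'}^5\oplus\Z_3^i,
\]
where $i$ is chosen so that $aq^7\log q\le N\le3aq^7\log q$. Then $G$ has type I$(q)$, and $q^7\log N\le8N/a$. At $p=\sqrt{\log n/n}$ we have $\lambda_0\to0$ and $pN=\Theta(\sqrt a\,q^4\log q)$. Here and below, the implied constants are absolute.

Condition on $|A|=t$, where $t=(1+o(1))pN$. We may generate $A$ by sampling independent uniform elements of $G$ until $t$ distinct ones have appeared. Let $Z_\chi$ be the number of the first $t$ samples that lie in $\O_\chi$. The expected number of repetitions among these samples is at most $t^2/N=O(q\log q)$. So with high probability $\big||A\cap\O_\chi|-Z_\chi\big|\le q^{3/2}$ for every $\chi$.

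Put $\tau=\sqrt{(2t/9)\log q}=\Theta(a^{1/4}q^2\log q)$. If $\chi$ has order $q$ or $q'$, then $Z_\chi$ is binomial with success probability $1/3+o(1)$. By Stirling's formula, for each fixed $b>0$,
\[
\Pr\big(Z_\chi\ge\Ex[Z_\chi]+b\tau\big)=q^{-b^2/2+o(1)}.
\]
There are fewer than $q$ characters of order $q$, so with high probability all of them have $Z_\chi\le\mu t+2\tau$. On the other hand, there are at least $q^4$ characters of order $q'$ with distinct kernels, and their variables $Z_\chi$ are pairwise independent. Since $(5/2)^2/2<4$, Chebyshev's inequality shows that with high probability one of them satisfies
\[
Z_\chi\ge\Big(\frac13+\frac1{3q'}\Big)t+\frac{5\tau}2\ge\mu t+\frac{5\tau}2-\frac{\Delta t}{q^2}.
\]
Finally, $\Delta t/q^2=O(\Delta\sqrt a\,q^2\log q)\le\tau/4$ if $a$ is small enough. The sum-free set $A\cap\O_\chi$ is then larger than $A\cap\O$ for every $\O\in\SF(G)$, and so $\P_0$ fails. \qed

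\end{document}
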